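\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
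\numberwithin{equation}{section}

\begin{document}
\title{Factor rigidity for algebraic dynamical systems on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the von Neumann subalgebras of $L(\Z^d)$ that are invariant under an injective endomorphism $\theta$ with simple boundary quotient, that is, the measurable factors of an exact toral endomorphism. Up to adjoining the iterates of one partition of finite entropy, they correspond bijectively to the invariant subspaces of the contracting space of $\theta$. In particular, their inverse entropy takes only finitely many values. For subalgebras that are also invariant under the transfer operator, we prove a factor theorem of Ratner type. If $\theta$ is irreducible, each of them either is the fixed point algebra of a finite affine group acting on a subgroup algebra, or comes from a one-sided shift on at most $|\det\theta|+1$ symbols.
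\end{abstract}

\maketitle

\section*{Introduction}
\noindent Throughout, $\theta$ is an injective endomorphism of $G=\Z^d$. The triple $(G,\N,\theta)$ is the basic example of an algebraic dynamical system in the sense of Brownlowe and Stammeier. Its boundary quotient $\CQ(G\rtimes_\theta\N)$ is generated by a unitary representation of $G$ and an isometry $s$, and it acts naturally on $\ell^2(G)$, see \cite[Propositions 4.1 and 4.3]{BS}. It is simple precisely when $\theta$ is \emph{exact}, meaning that $\bigcap_n\theta^n(G)=\{0\}$. In that case it is a Kirchberg algebra and is classified by K-theory, see \cite{CV} and \cite[Subsection 4.2]{BS}. The abstract algebra therefore retains little of the dynamics. More is remembered by the underlying groupoid, as Bruce and Li have shown in \cite{BL}.

Here we ask which smaller dynamical systems are contained in the representation on $\ell^2(G)$. The two covariance relations of the boundary quotient lead to two conditions on a von Neumann subalgebra $B$ of $L(G)$. We call $B$ \emph{invariant} if $sB\subset Bs$, and a \emph{subsystem} if moreover $s^*Bs\subset B$. Under the Fourier transform, the invariant subalgebras are the measurable factors of the dual endomorphism $T$ of the torus. The subsystems are the factors that are compatible with the transfer operator of $T$, in the spirit of \cite{Exe}.

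In rigid situations, all factors are algebraic. Ratner proved this for horocycle flows in \cite{Rat}. For higher rank abelian actions on tori and solenoids it is a theorem of Einsiedler and Lindenstrauss, see \cite[Corollary 1.5]{EL} and the earlier work \cite{KKS}. A single ergodic automorphism of a torus is at the opposite extreme, as it is a Bernoulli shift, see \cite{Kat}. The natural extension of $T$ is Bernoulli too, and work on $T$ itself has centred on the one-sided Bernoulli property and on generators, see \cite{HR,Mih,Leu}. We are not aware of an earlier structure theorem for the factors of a non-expanding $T$. Our aim is to show that exactness forces a good deal of rigidity already in rank one.

The iterates of any partition generate an invariant subalgebra, so some identification is unavoidable. We write $B\preceq B'$ if $B$ lies in the algebra generated by $B'$ and the forward iterates of one partition of finite entropy, and $B\sim B'$ if $B\preceq B'\preceq B$. Let $G^s\subset\R^d$ be the subspace of vectors contracted by $\theta$. For exact $\theta$, our first main result is an order isomorphism
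\[\{\text{invariant subalgebras of }L(G)\}/\!\sim\ \ \cong\ \ \{\theta\text{-invariant subspaces of }G^s\},\]
see Theorem~\ref{thm:A}. If $B$ corresponds to the subspace $W$, then its \emph{inverse entropy}, which is entropy minus folding entropy, equals $-\log|\det(\theta|_W)|$. Mihailescu and Munteanu studied this invariant in \cite{MM}, computed it for $T$, and used it to distinguish toral endomorphisms of equal entropy. We find that it is a sum of contraction rates for \emph{every} factor of $T$. The hypothesis is sharp: for ergodic $T$, inverse entropy takes finitely many values on factors if and only if the boundary quotient is simple, see Corollary~\ref{cor:simple}.

Our second main result concerns subsystems. For these, $W$ is the contracting space of a subgroup of $G$. Moreover, $B$ is generated by the iterates of one partition of finite entropy and an algebra $L(\Lambda_0)^K$, where $\Lambda_0$ is a subgroup of $G$ and $K$ is a finite group of affine automorphisms, see Theorem~\ref{thm:B}. For irreducible $\theta$ this becomes a dichotomy: either $B=L(\Lambda_0)^K$, or $B$ has a finite one-sided generator, see Theorem~\ref{thm:irr}. Both cases occur. We do not attempt to describe the subalgebras of the second kind any further, and for expanding $\theta$ every subsystem is of that kind.

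Two arguments drive the proofs. By adding independent noise to the stable coordinate, we show that the fibres of a factor have full dimension in their linear span. Conclusions of this type are usually drawn from Hochman's inverse theorem, see \cite{Hoc,JR}, while our proof rests on the reverse martingale theorem. A Diophantine argument modelled on \cite{Rap} then passes from real subspaces to rational ones.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:entropy} we express inverse entropy as a dimension and relate it to generators. The two arguments just mentioned occupy Section~\ref{sec:fibres}. The main theorems are proved in Section~\ref{sec:main}.

\section{Background}\label{sec:background}
\noindent We first translate the relations of the boundary quotient into measure theory. We then recall inverse entropy and introduce a symbolic coding.

\subsection{The boundary quotient on $\ell^2(G)$}~\\
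\noindent Let $X=\R^d/\Z^d$ with Haar measure $m$. We identify $\ell^2(G)$ with $L^2(X)$ and $L(G)$ with $L^\infty(X)$, so that $u_g(x)=e^{2\pi i\langle g,x\rangle}$. Let $A$ be the transpose of $\theta$ and $T$ the induced map of $X$. The isometry $s$ is composition with $T$. For $f\in L(G)$ we have
\[sf=\theta(f)s\qquad\text{and}\qquad s^*fs=\CL(f),\]
where $\theta(f)=f\circ T$ and $\CL(f)(x)$ is the average of $f$ over $T^{-1}(x)$. Thus $\CL(u_{\theta g})=u_g$, and $\CL(u_g)=0$ for $g\notin\theta(G)$. These are the relations (A1) and (A2) of \cite{BS}.

\begin{definition}
A unital von Neumann subalgebra $B\subset L(G)$ is \emph{invariant} if $\theta(B)\subset B$. It is a \emph{subsystem} if also $\CL(B)\subset B$.
\end{definition}

\noindent If $B$ is a subsystem, then $L^2(B)$ reduces $s$. Hence the trace-preserving conditional expectation $E_B$ commutes with $\theta$ and $\CL$.

A subgroup $\Lambda\subset G$ is \emph{invariant} if $\theta(\Lambda)\subset\Lambda$. We write $\Lambda_\Q$ and $\Lambda_\R$ for its rational and real spans, and call it \emph{pure} if $\Lambda=\Lambda_\R\cap G$. Subspaces of the form $\Lambda_\R$ are \emph{rational}. An \emph{affine automorphism} of $L(\Lambda)$ is one of the form $u_g\mapsto z(g)u_{\gamma g}$ with $z\in\widehat\Lambda$ and $\gamma\in\operatorname{Aut}(\Lambda)$.

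\begin{examples}\label{ex:subsystems}
\begin{enumerate}[(a)]
\item If $\Lambda$ is pure and invariant, then $L(\Lambda)$ is a subsystem, and $\CL$ restricts to the transfer operator of $\theta|_\Lambda$. The even functions in $L(\Lambda)$ form another subsystem.
\item Partition $X$ into $|\det\theta|$ Borel sets $X_i$, each mapped bijectively onto $X$ by $T$. The iterates of this partition generate a subsystem, which is a one-sided Bernoulli shift. The operators $|\det\theta|^{1/2}1_{X_i}s$ are Cuntz isometries.
\end{enumerate}
\end{examples}

\noindent An exact $\theta$ is \emph{hyperbolic}, that is, it has no eigenvalue $\lambda$ of modulus one. Indeed, $\lambda^{-1}=\bar\lambda$ would be an algebraic integer. The minimal polynomial $q$ of $\lambda$ would then have constant term $\pm1$, and $\theta$ would restrict to an automorphism of $G\cap\ker q(\theta)\neq\{0\}$.

For hyperbolic $\theta$, let $\R^d=E^s\oplus E^u$ be the splitting into the stable and unstable spaces of $A$, and $\pi$ the projection onto $E^s$ along $E^u$. Fix $\rho<1$ such that $A^n|_{E^s}$ and $A^{-n}|_{E^u}$ have norm $O(\rho^n)$. The stable space $G^s$ of $\theta$ equals $(E^u)^\perp$ and is thus dual to $E^s$. For an invariant subgroup $\Lambda$, set $\Lambda^s=\Lambda_\R\cap G^s$. For a $\theta$-invariant subspace $W\subset G^s$ and an $A$-invariant subspace $V\subset E^s$, set
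\[\chi(W)=-\log|\det(\theta|_W)|,\qquad\chi(V)=-\log|\det(A|_V)|.\]
Then $\chi$ is strictly increasing, and $\chi(W)+\chi(V)=\chi(G^s)$ if $W=G^s\cap V^\perp$. The orthogonal projection onto a subspace $D\subset\R^d$ is denoted by $P_D$.

\subsection{Inverse entropy}~\\
\noindent We use the standard properties of conditional entropy $H$ and mutual information $I$ without comment, see \cite{Rok}. Let $\nu$ be a $T$-invariant probability measure on $X$. Its natural extension $(\Omega,\IP,R)$ is the space of sequences $(x_n)_{n\in\Z}$ with $x_{n+1}=Tx_n$, where $R$ is the shift and each $x_n$ has law $\nu$. All $\sigma$-algebras are taken modulo null sets.

A \emph{factor} is a sequence $\CY=(\CY_n)_{n\in\Z}$ of $\sigma$-algebras on $\Omega$ with $\CY_{n+1}=R^{-1}\CY_n\subset\CY_n$. Inclusions and joins are taken termwise. A constant sequence is called a \emph{two-sided} factor, an example being $\CY_{-\infty}=\bigvee_n\CY_n$. Put $\CX_n=\sigma(x_n)$. The invariant subalgebras of $L^\infty(X,\nu)$ correspond to the factors $\CY\subset\CX$. The two-sided factor $\CT=\bigcap_n\CX_n$ is the \emph{tail} of $\nu$. The tail of $m$ is trivial if and only if $\theta$ is exact.

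We do not distinguish between countable partitions and discrete random variables. If $\xi$ is one, we write $\xi_n=\xi\circ R^n$ and $\xi_a^b=(\xi_a,\dots,\xi_b)$, and we let $\xi^+$ be the factor $(\sigma(\xi_n^\infty))_n$. If $H(\xi)<\infty$ and $\CE$ is two-sided, then
\[h(\xi\mid\CE):=H(\xi_0\mid\xi_1^\infty\vee\CE)=\lim_n\tfrac1nH(\xi_1^n\mid\CE).\]

\begin{definition}
For a factor $\CY$, let $h(\CY)$ be the entropy of $R$ on $\CY_{-\infty}$. The \emph{folding entropy} of $\CY$ is $F(\CY)=H(\CY_0\mid\CY_1)$, and its \emph{inverse entropy} is $h^-(\CY)=h(\CY)-F(\CY)$.
\end{definition}

\noindent The terminology comes from \cite{Rue} and \cite{MM}. We have $F(\CY)\le h(\CY)<\infty$. We also write $h^-(\nu)$ for $h^-(\CX)$, and $h^-(B)$ for the inverse entropy of the factor given by $B$. For $\nu=m$ and hyperbolic $\theta$, we have $h(\CX)=\log|\det(A|_{E^u})|$ and $F(\CX)=\log|\det A|$. Applied to the torus dual to an invariant subgroup $\Lambda$, this gives
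\begin{equation}\label{eq:haar}
h^-(L(\Lambda))=\chi(\Lambda^s).
\end{equation}

\subsection{Digits}~\\
\noindent Let $\theta$ be hyperbolic. Write $\{x\}\in[0,1)^d$ for the representative of $x\in X$, and $[v]\in\Z^d$ for the coordinatewise integer part of $v\in\R^d$. The \emph{digits} and the \emph{stable coordinates} of an orbit are
\[c_n=A\{x_n\}-\{x_{n+1}\}\in\Z^d,\qquad p_n=\pi\{x_n\}\in E^s.\]
The digits take finitely many values. They satisfy $p_{n+1}=Ap_n-\pi c_n$ and $\CX_0=\CX_1\vee c_0$. Iterating the definition, we get
\begin{equation}\label{eq:b}
b_n:=A^n\{x_{-n}\}-\{x_0\}=\sum_{j=1}^nA^{j-1}c_{-j}\in\Z^d
\end{equation}
for $n\ge1$, as well as
\begin{equation}\label{eq:series}
p_0=-\sum_{j\ge1}A^{j-1}\pi c_{-j},\qquad(1-\pi)\{x_0\}=\sum_{j\ge0}A^{-j-1}(1-\pi)c_j.
\end{equation}
Let $\CC=c_0^+\subset\CX$. By \eqref{eq:series}, $\CC_{-\infty}$ is the full $\sigma$-algebra of $\Omega$.

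\begin{lemma}\label{lem:digits}
Let $\Lambda$ be an invariant subgroup. If $x,x'\in X$ have the same digits $c_n$ for $n\geq0$, and $u_g(x)=u_g(x')$ for all $g\in\Lambda$, then $\{x\}-\{x'\}\in E^s\cap\Lambda_\R^\perp$.
\end{lemma}
\begin{proof}
By \eqref{eq:series}, $v=\{x\}-\{x'\}$ lies in $E^s$. For $g\in\Lambda$, the integers $\langle\theta^ng,v\rangle=\langle g,A^nv\rangle$ tend to zero. So $v$ is orthogonal to $\theta^n(\Lambda)$ for large $n$, and this group spans $\Lambda_\R$.
\end{proof}

\section{Inverse entropy as a dimension}\label{sec:entropy}
\noindent In this section $\theta$ is hyperbolic and $\nu$ is any invariant measure. This generality is needed later for joinings. The first lemma is a form of the classical Pinsker formula, compare \cite[\S7]{Rok}. We include a proof because $\CY$ need not have a generator of finite entropy.

\begin{lemma}\label{lem:pinsker}
Let $\CY$ be a factor and $H(\xi)<\infty$.
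\begin{enumerate}[\textnormal{(\alph*)}]
\item $I(\CY_0;\xi_j^\infty\mid\CY_1)\to0$ as $j\to\infty$.
\item $h^-(\CY\vee\xi^+)=h^-(\CY)$.
\item If $\CE$ is two-sided and $h(\xi\mid\CE)=0$, then $\xi$ is $\CE\vee\CC_n$-measurable for every $n\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The numbers $a(i,k)=H(\xi_0\mid\CY_{-i}\vee\xi_{-k}^{-1})$ decrease in both variables. The chain rule and stationarity give
\[I(\CY_0;\xi_j^\infty\mid\CY_1)=\sum_{k\ge0}\bigl(a(j+k-1,k)-a(j+k,k)\bigr).\]
Each term tends to zero as $j\to\infty$. Since $a(j+k,k)\ge a(j+k,k+1)$, the terms with $k\ge l$ are dominated by a telescoping series. For all $j\ge1$, their sum is at most $a(l,l)-\inf a$, which tends to zero as $l\to\infty$.

(b) For $\CZ=\CY\vee\xi^+$, we have
\begin{align*}
nF(\CZ)&=H(\CY_0\mid\CZ_n)+H(\xi_0^{n-1}\mid\CY_0\vee\xi_n^\infty)\\
&=\sum_{j=1}^nH(\CY_0\mid\CY_1\vee\xi_j^\infty)+\sum_{j=0}^{n-1}H(\xi_0\mid\CY_{-j}\vee\xi_1^\infty).
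\end{align*}
By (a), $F(\CZ)=F(\CY)+h(\xi\mid\CY_{-\infty})$. The Abramov--Rokhlin formula says that $h(\CZ)=h(\CY)+h(\xi\mid\CY_{-\infty})$.

(c) Let $\CZ=\CE\vee\CC$. Every $\xi_i$ is $\CE\vee\xi_j^\infty$-measurable for every $j$, so (a) gives $I(\CZ_0;\xi_i\mid\CZ_1)=0$. Thus $H(\xi_0\mid\CZ_n)$ does not depend on $n$. It tends to zero as $n\to-\infty$.
\end{proof}

\noindent The next formula is of the type found in \cite{LY} and \cite{FH}.

\begin{lemma}\label{lem:dimension}
Every factor $\CY\subset\CX$ satisfies
\[h^-(\CX)-h^-(\CY)=\lim_n\tfrac1nH\bigl([A^{-n}p_0]\bigm|\CY_0\vee\CC_0\bigr).\]
In particular, $h^-$ is monotone on the factors contained in $\CX$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pinsker}~(b), we may assume $\CC\subset\CY$. Put $\kappa_n=[A^{-n}p_0]$. We have
\[nF(\CY)=H(\CY_{-n}\mid\CY_0)=H(c_{-n}^{-1}\mid\CY_0)+\sum_{j=0}^{n-1}H(\CY_0\mid\CY_1\vee\CC_{-j}).\]
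The last sum is $o(n)$, since $F(\CY)<\infty$ and the digits generate. By \eqref{eq:b}, $A^{-n}p_0=p_{-n}-A^{-n}\pi b_n$, so $H(\kappa_n\mid c_{-n}^{-1})=O(1)$. Therefore
\[nF(\CY)=H(\kappa_n\mid\CY_0)+H(c_{-n}^{-1}\mid\CY_0\vee\kappa_n)+o(n).\]
As $h(\CY)=h(\CX)$, it remains to show that the second term on the right is $nF(\CX)+o(n)$. It is at least $H(c_{-n}^{-1}\mid\CX_0)=nF(\CX)$, and at most
\[\sum_{j=1}^nH(c_{-j}\mid\CC_{1-j}\vee\kappa_n).\]
By \eqref{eq:b} and \eqref{eq:series}, $\CC_{1-j}\vee\kappa_n$ determines a point of $[0,1]^d$ within $O(\rho^{n-j})$ of $\{x_{1-j}\}$. Let $\varepsilon>0$. Since $F(\CX)=H(c_0\mid\CX_1)$, there are strictly positive continuous functions $\varphi_c$ on $[0,1]^d$, indexed by the values of the digits, with $\sum_c\varphi_c=1$ and $-\IE\log\varphi_{c_0}(\{x_1\})<F(\CX)+\varepsilon$. Evaluate them at the approximating point. Gibbs' inequality and uniform continuity show that the $j$-th summand is at most $F(\CX)+2\varepsilon$ once $n-j$ is large.
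\end{proof}

\noindent Lemma~\ref{lem:pinsker}~(b) has a converse. For trivial $\CY$ it goes back to Rokhlin, see \cite[\S10]{Rok}.

\begin{lemma}\label{lem:generator}
Suppose $\nu$ is ergodic. Let $\CY\subset\CZ$ be factors with $\CZ_0$ non-atomic and $h^-(\CY)=h^-(\CZ)$. Then $\CZ=\CY\vee\xi^+$ for some $\xi$ of finite entropy.
\end{lemma}
\begin{proof}
Choose increasing finite partitions $\eta^1,\eta^2,\dots$ that generate $\CZ_0$. Passing to a subsequence, we may assume $F(\CZ)-H(\eta^k\mid\CZ_1)<2^{-k}$. The factors $\CY^k=\CY\vee(\eta^k)^+$ have the same inverse entropy as $\CZ$, so $F(\CY^k)\le F(\CZ)$. Hence
\[H(\eta^{k+1}\mid\eta^k\vee\CY^{k+1}_1)\le F(\CY^{k+1})-H(\eta^k\mid\CZ_1)<2^{-k}.\]
Choose $l=l(k)$ such that $\CA_k=\eta^k\vee\CY_1\vee(\eta^{k+1})_1^l$ satisfies $H(\eta^{k+1}\mid\CA_k)<2^{-k}$.

List the cells of $\eta^{k+1}$ by decreasing conditional probability given $\CA_k$, breaking ties in a fixed order. Let $r^k$ be the position of the cell that occurs. The $i$-th cell has conditional probability at most $1/i$, so $\IE\log r^k<2^{-k}$. Gibbs' inequality for the weights $i^{-k-1}/\zeta(k+1)$ gives
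\[H(r^k)\le(k+1)2^{-k}+\log\zeta(k+1),\]
which is summable in $k$. Let $\beta^k$ equal $(\eta^{k+1})_0^{l-1}$ on a set $M_k\in\CZ_0$ and a blank symbol elsewhere. We take $M_k$ of positive measure, but so small that $H(\beta^k)<2^{-k}$.

Now $\eta^{k+1}$ can be recovered from $\CY_0$ and the forward iterates of $\eta^k$, $r^k$ and $\beta^k$. Indeed, the forward orbit almost surely enters $M_k$. There we read off $l$ consecutive values of $\eta^{k+1}$, and $r^k$ lets us decode backwards to time zero. So $\xi=\eta^1\vee\bigvee_k(r^k\vee\beta^k)$ satisfies $\CZ=\CY\vee\xi^+$. It has finite entropy, and is therefore countable modulo null sets.
\end{proof}

\section{The shape of the fibres}\label{sec:fibres}
\noindent In this section $\theta$ is hyperbolic and $\nu$ is ergodic. We attach a linear subspace to the fibres of a factor, and then compare such subspaces with rational ones.

\subsection{Linearity}~\\
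\noindent Let $\CZ$ be a factor with $\CT\vee\CC\subset\CZ\subset\CX$. Let $(\omega,\omega')$ be distributed according to the relative product of $\IP$ with itself over $\CZ_0$. Denote by $\Sigma(\omega)\subset E^s$ the support of the conditional law of $p_0(\omega)-p_0(\omega')$ given $\CT$.

\begin{definition}
$V_\CZ(\omega)$ is the closed subgroup of $E^s$ generated by the sets $A^{-n}\Sigma(R^n\omega)$, $n\in\Z$.
\end{definition}

\noindent This is a $\CT$-measurable random closed set, and $V_\CZ\circ R=AV_\CZ$. Smoothing by independent noise, as in the next proof, is a familiar tool for entropy at a given scale, see \cite{Var}. The use of periods is in the spirit of the Choquet--Deny theorem.

\begin{proposition}\label{prop:linear}
Almost surely, $V=V_\CZ$ is a linear subspace, and the coset $p_0+V$ is $\CZ_0$-measurable. If $V$ is almost surely constant, then
\[h^-(\CX)-h^-(\CZ)=\chi(V).\]
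\end{proposition}
\begin{proof}
Let $r(\omega)<\infty$ be the largest distance from a point of $\operatorname{span}V(\omega)$ to $V(\omega)$. Then $r\circ R^n=O(\rho^n)\,r$. As $R$ preserves $\IP$, we get $r=0$, so $V$ is a subspace. The coset $p_0+V$ almost surely takes the same value at $\omega$ and $\omega'$, which means that it is $\CZ_0$-measurable.

Now let $V$ be constant, and hence $A$-invariant. Put $q_n=A^{-n}p_n$. Let $U$ be a random vector in $V$ that is independent of $\omega$ and has a strictly positive density. Since $q_{n+1}=q_n-A^{-n-1}\pi c_n$, the $\sigma$-algebras
\[\CD_n=\CZ_n\vee\sigma(q_n+U),\qquad n\in\Z,\]
decrease. We claim that
\begin{equation}\label{eq:noise}
\textstyle\bigcap_n\CD_n=\CT.
\end{equation}
By independence, $\bigcap_n\CD_n\subset\bigcap_n(\CX_n\vee\sigma(U))=\CT\vee\sigma(U)$. So a bounded $\bigcap_n\CD_n$-measurable variable has the form $f(\omega,U)$, where $f$ is $\CT\otimes\mathrm{Borel}$-measurable. For every $n$ there is also a $\CZ_n\otimes\mathrm{Borel}$-measurable $f_n$ with
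\[f(\omega,u)=f_n(\omega,q_n(\omega)+u)\quad\text{for almost all }(\omega,u)\in\Omega\times V.\]
Take $(\omega,\omega')$ from the relative product over $\CZ_n$. Almost surely, $f(\omega,\cdot)=f(\omega',\cdot)$, $f_n(\omega,\cdot)=f_n(\omega',\cdot)$, and $v=q_n(\omega)-q_n(\omega')$ lies in $V$. Consequently, for almost all $u\in V$,
\[f(\omega,u)=f_n(\omega',q_n(\omega')+u+v)=f(\omega,u+v).\]
The periods of $f(\omega,\cdot)\in L^\infty(V)$ form a closed subgroup that depends $\CT$-measurably on $\omega$. It therefore contains the support of the conditional law of $v$ given $\CT$, which is $A^{-n}\Sigma(R^n\omega)$. As $n$ was arbitrary, every element of $V$ is a period. This proves \eqref{eq:noise}.

Put $a_n=H([A^{-n}p_0]\mid\CZ_0)=H([q_n]\mid\CZ_n)$. By Lemma~\ref{lem:dimension}, we must show that $a_n/n\to\chi(V)$. Let $S_k$ be a maximal $1$-separated subset of the ellipsoid $\{v\in V:|A^kv|\le1\}$. For $k\geq0$ these ellipsoids contain a fixed ball, so a volume count gives $\log|S_k|=k\chi(V)+O(1)$. As $p_0$ is bounded and $p_0+V$ is $\CZ_0$-measurable, the same count gives $a_n\le n\chi(V)+O(1)$.

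For the lower bound, fix $k$ and take $U=U'+U''$, where $U'$ is uniform on $S_k$ and $U''$ is an independent standard Gaussian on $V$. Note that $H([U''])<\infty$. The following statements hold with bounds independent of $k$ and $n$:
\begin{enumerate}[(i)]
\item $q_n+U$, $[U'']$ and $[q_n]$ leave boundedly many possibilities for $U'$.
\item $q_n+U$ and $[U'']$ leave boundedly many possibilities for $[A^kq_n]$.
\item $[q_n]$ leaves boundedly many possibilities for $[A^kq_n]$.
\end{enumerate}
Using them in this order, we obtain
\begin{align*}
H(U'\mid\CD_n)&\le H([q_n]\mid\CD_n)+O(1)\\
&\le H\bigl([q_n]\bigm|\CZ_n\vee[A^kq_n]\bigr)+O(1)=a_n-a_{n-k}+O(1).
\end{align*}
By \eqref{eq:noise} and reverse martingale convergence, the left hand side tends to $\log|S_k|$ as $n\to\infty$. Thus $\lim a_n/n\ge\chi(V)-O(1/k)$ for every $k$.
\end{proof}

\subsection{Rationality}~\\
\noindent Write $\theta=\theta_e\theta_+$ for the multiplicative Jordan decomposition into commuting factors, where $\theta_e$ is semisimple with eigenvalues of modulus one and $\theta_+$ has positive eigenvalues. We call $\theta$ \emph{neat} if the compact group $\IK$ generated by $\theta_e$ is connected. Some power of $\theta$ is always neat. Neatness passes to invariant subgroups and to $\theta\oplus\theta$.

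\begin{proposition}\label{prop:rational}
Let $\CE$ be a two-sided factor and $W$ an $\CE$-measurable random subspace of $G^s$. Suppose that $W=\theta(W\circ R)$ and that $P_Wp_0$ is $\CE\vee\CC_0$-measurable. Suppose also that $W$ is constant or $\theta$ is neat. Let $\Lambda$ be the smallest pure subgroup with $W\subset\Lambda_\R$ almost surely. Then $\Lambda$ is invariant, and $u_g(x_0)$ is $\CE\vee\CC_n$-measurable for all $g\in\Lambda$ and $n\in\Z$.
\end{proposition}
\begin{proof}
Let $\overline W$ be the smallest subspace that almost surely contains $W$. It is $\theta$-invariant, and hence so is $\Lambda$. Fix $a>0$ with $|b_n|\le\frac12e^{an}$ for all $n\ge1$.

\emph{Step 1.} We show that, for every $t>0$,
\begin{equation}\label{eq:small}
H\bigl([e^{tn}P_{\overline W}b_n]\bigm|\CE\bigr)=o(n).
\end{equation}
The variable $y=[e^{tn}P_Wp_0]$ is $\CE\vee\CC_0$-measurable. By \eqref{eq:series}, there is $l=O(n)$ with $H(y\mid\CE\vee c_{-l}^{-1})=O(1)$. Hence
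\[H(y\mid\CE)\le I(c_{-l}^{-1};\CC_0\mid\CE)+O(1)=H(c_{-l}^{-1}\mid\CE)-l\,h(c_0\mid\CE)+O(1)=o(n).\]
The same bound holds for $y\circ R^{-n}$. For a unit vector $w\in W$, we have
\[\langle w,b_n\rangle=\langle\theta^nw,p_{-n}\rangle-\langle w,p_0\rangle,\]
where $\theta^nw$ is bounded and lies in $W\circ R^{-n}$. This gives \eqref{eq:small} with $W$ in place of $\overline W$, and settles the case of constant $W$.

Suppose now that $\theta$ is neat. The law of $W$ is an ergodic $\theta$-invariant measure on a Grassmannian. Under a linear map with positive eigenvalues, every orbit in projective space converges to a fixed point. By the Pl\"ucker embedding and compactness of $\IK$, every $\theta$-recurrent subspace is therefore fixed by $\theta_+$. By Poincar\'e recurrence and ergodicity, $W$ is then distributed as $\tau W_*$, where $W_*$ is fixed and $\tau$ is Haar distributed in the torus $\IK$.

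The functions $\tau\mapsto\langle\tau w,b\rangle$ are trigonometric polynomials with frequencies in a fixed finite set. There is $\alpha>0$ such that every such polynomial $f$ satisfies $|f|<\varepsilon\|f\|_\infty$ only on a set of measure $O(\varepsilon^\alpha)$. This standard estimate follows by factorisation in one variable, and by induction and Fubini's theorem in general. For a basis $(w_i)$ of $W_*$, the seminorms $\max_{i,\tau}|\langle\tau w_i,b\rangle|$ and $|P_{\overline W}b|$ have the same kernel, so they are equivalent. It follows that, uniformly in $b\in\R^d$,
\[\IP\bigl(|P_Wb|<\varepsilon|P_{\overline W}b|\bigr)=O(\varepsilon^\alpha).\]
Fix $t_0>ad/\alpha$. Outside an event in $\CE$ of probability $o(1)$, we have $|P_{\overline W}b|\le e^{t_0n}|P_Wb|$ for all $b\in\Z^d$ with $|b|\le e^{an}$. Apply this to differences of values of $b_n$. Outside the exceptional event, $\CE$ and $[e^{(t+t_0)n}P_Wb_n]$ leave boundedly many possibilities for $[e^{tn}P_{\overline W}b_n]$. The exceptional event contributes $o(n)$ to the entropy, because $b_n$ takes $e^{O(n)}$ values. This proves \eqref{eq:small}.

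\emph{Step 2.} This step adapts an idea from \cite{Rap}. For a $\theta$-invariant rational subspace $D$, the sequence $H(P_Db_n\mid\CE)$ is subadditive, because $b_{n+k}=b_n+A^n(b_k\circ R^{-n})$. Put
\[\delta(D)=\lim_n\tfrac1nH(P_Db_n\mid\CE)=\inf_n\tfrac1nH(P_Db_n\mid\CE).\]
Since $\delta(D+D')\le\delta(D)+\delta(D')$, there is a largest $D_0$ with $\delta(D_0)=0$. We claim that $\overline W\subset D_0$, and hence $\Lambda\subset D_0$.

Suppose not. Then there is $b_*\in\Z^d\cap D_0^\perp$ with $P_{\overline W}b_*\ne0$. Fix $t>ad$. Let $J_n$ be the span of all $A^ib$ with $0\le i<d$ and
\[b\in\Z^d\cap D_0^\perp,\qquad|b|\le e^{an},\qquad|P_{\overline W}b|\le\sqrt d\,e^{-tn}.\]
This is an $A$-invariant rational subspace of $D_0^\perp$. Its spanning vectors are integral and of length $O(e^{an})$. As $\overline W{}^\perp$ is $A$-invariant, their projections to $\overline W$ have length $O(e^{-tn})$. If $b_*\in J_n$, then Cramer's rule expresses $b_*$ through at most $d$ of them, with coefficients $O(e^{adn})$. This gives $|P_{\overline W}b_*|=O(e^{(ad-t)n})$, which is false for large $n$. So $D_n=J_n^\perp$ properly contains $D_0$ for all large $n$.

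Two values of $b_n$ with the same $P_{D_0}b_n$ and the same $[e^{tn}P_{\overline W}b_n]$ differ by an element of $J_n$. Hence \eqref{eq:small} yields
\[\delta(D_n)\le\tfrac1nH(P_{D_n}b_n\mid\CE)\longrightarrow0.\]
The spaces $\sum_{n\ge k}D_n$ decrease with $k$, so they are eventually equal to some $D_\infty\supsetneq D_0$. This space is a sum of at most $d$ of the $D_n$, with indices as large as we like. So $\delta(D_\infty)=0$, which contradicts the maximality of $D_0$.

\emph{Step 3.} Let $g\in\Lambda$ and $1\le j\le n$. Modulo $\Z^d$, we have
\[x_{-j}=A^{n-j}\{x_{-n}\}=A^{-j}(1-\pi)b_n+O(\rho^j+\rho^{n-j}).\]
Since $A^{-1}$ and $\pi$ are real polynomials in $A$, the number $\langle g,A^{-j}(1-\pi)b_n\rangle$ is a function of $P_{D_0}b_n$. Divide the circle into finitely many arcs whose endpoints are not atoms of the law of $u_g(x_0)$, and let $\xi$ be the arc containing $u_g(x_0)$. Then $P_{D_0}b_n$ predicts $\xi_{-j}$ with an error probability that tends to zero as $\min(j,n-j)\to\infty$. By Fano's inequality, $H(\xi_{-n}^{-1}\mid P_{D_0}b_n)=o(n)$. Thus $h(\xi\mid\CE)\le\delta(D_0)=0$. Lemma~\ref{lem:pinsker}~(c), applied to finer and finer divisions of the circle, completes the proof.
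\end{proof}

\noindent We shall apply the following consequence to joinings. It is closely related to the dimension formulae of \cite{Hoc,JR,Rap} for algebraic contraction ratios.

\begin{corollary}\label{cor:tail}
Let $\theta$ be neat, and let $N$ be the group of all $g\in G$ for which $u_g(x_0)$ is $\CT$-measurable. Then $N$ is pure and invariant, and
\[h^-(\nu)=h(\CT)+\chi(G^s)-\chi(N^s).\]
\end{corollary}
\begin{proof}
Invariance follows from $u_{\theta g}(x_0)=u_g(x_0)\circ R$. Let $\CY\subset\CX$ be the factor generated by $\CT$ and the characters in $N'=N_\R\cap G$. Then $nF(\CY)\le H(\CY_0\mid\CT)\le\log[N':N]$ for all $n$. So $\CY$ is two-sided, which forces $\CY=\CT$ and $N'=N$.

Let $\CZ=\CT\vee\CC$ and $W=G^s\cap V_\CZ^\perp$. Lemma~\ref{lem:digits} gives $V_\CZ\subset N_\R^\perp$, so $N^s\subset W$. Proposition~\ref{prop:rational} applies to $W$ and $\CE=\CT$. Since $\bigcap_n(\CT\vee\CC_n)=\CT$, it gives $W\subset N^s$. So $V_\CZ$ is constant. The formula follows from Proposition~\ref{prop:linear}, because $h^-(\CZ)=h^-(\CT)=h(\CT)$.
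\end{proof}

\section{The subalgebras of $L(G)$}\label{sec:main}
\noindent We now return to Haar measure. The first subsection deals with all invariant subalgebras, and the second with subsystems.

\subsection{Invariant subalgebras}~\\
\noindent Let $\theta$ be exact. For an invariant subalgebra $B$ with associated factor $\CY$, we define
\[W(B)=\{w\in G^s:\langle w,\{x_0\}\rangle\text{ is }\CY_0\vee\CC_0\text{-measurable}\}.\]
This subspace is $\theta$-invariant, because $\langle\theta w,\{x_0\}\rangle=\langle w,\{x_1\}\rangle+\langle w,c_0\rangle$. In terms of factors, $B\preceq B'$ means that $\CY\subset\CY'\vee\xi^+$ for a partition $\xi$ of $X$ of finite entropy.

\begin{theorem}\label{thm:A}
Let $\theta$ be exact, and let $B,B'\subset L(G)$ be invariant subalgebras.
\begin{enumerate}[\textnormal{(\arabic*)}]
\item $h^-(B)=\chi(W(B))$.
\item If $B'\subset B$, then $W(B')=W(B)$ if and only if $B$ is generated by $B'$ and the forward iterates of a partition of finite entropy.
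\item $B\preceq B'$ if and only if $W(B)\subset W(B')$.
\item Every $\theta$-invariant subspace of $G^s$ is of the form $W(B)$. For an invariant subgroup $\Lambda$, we have $W(L(\Lambda))=\Lambda^s$.
\end{enumerate}
Thus $B\mapsto W(B)$ induces an order isomorphism from the invariant subalgebras modulo $\sim$ onto the lattice of $\theta$-invariant subspaces of $G^s$.
\end{theorem}
\begin{proof}
(1) The tail is trivial, so $V=V_{\CY\vee\CC}$ is constant. For $w\in G^s$ we have $\langle w,\{x_0\}\rangle=\langle w,p_0\rangle$. Hence Proposition~\ref{prop:linear} gives $G^s\cap V^\perp\subset W(B)$. Conversely, $W(B)$ is orthogonal to $\Sigma$. Being invariant, it is orthogonal to $V$. By \eqref{eq:haar} and Proposition~\ref{prop:linear},
\[h^-(B)=\chi(G^s)-\chi(V)=\chi(W(B)).\]

(2) We have $W(B')\subset W(B)$. By (1), equality holds if and only if $h^-(B')=h^-(B)$. Now apply Lemma~\ref{lem:pinsker}~(b) and Lemma~\ref{lem:generator}. The latter applies because a non-trivial factor of a mixing system is non-atomic.

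(3) If $B\preceq B'$, then $W(B)\subset W(B')$ by (2). For an invariant subspace $W\subset G^s$, let $B_W$ be generated by the digits $c_n$, $n\ge0$, and the functions $\langle w,\{x\}\rangle$, $w\in W$. This is an invariant subalgebra with $W\subset W(B_W)$. For $W=W(B)$, its factor lies in $\CY\vee\CC$, and the two have the same subspace. So $B\preceq B_W$ by (2). If $W\subset W(B')$, then the factor of $B_W$ lies in $\CY'\vee\CC$, and therefore $B\preceq B'$.

(4) We show that $W(B_W)=W$. By the Borel--Cantelli lemma, for almost every $x$ there is $\varepsilon>0$ such that $\{T^nx\}$ has distance at least $\varepsilon\rho^n$ from the boundary of $[0,1]^d$ for all $n\ge0$. For small $v\in E^s$ we then have $\{T^n(x+v)\}=\{T^nx\}+A^nv$ for all $n\geq0$, so $x$ and $x+v$ have the same digits. If in addition $v\perp W$, then all generators of $B_W$ agree at $x$ and $x+v$. For $w\in W(B_W)$, the function $\langle w,\{x\}\rangle$ is almost everywhere a Borel function of these generators. By Fubini's theorem, $\langle w,v\rangle=0$ for almost all small $v\in E^s\cap W^\perp$. Hence $w\in W$.

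Finally, Lemma~\ref{lem:digits} gives $\Lambda^s\subset W(L(\Lambda))$. Equality follows from (1) and \eqref{eq:haar}.
\end{proof}

\noindent The theorem provides a new characterisation of simplicity, which also shows that exactness cannot be dropped.

\begin{corollary}\label{cor:simple}
Suppose $T$ is ergodic for $m$. Then $\CQ(G\rtimes_\theta\N)$ is simple if and only if $h^-$ takes finitely many values on the invariant subalgebras of $L(G)$. In this case the values are the numbers $-\log|q(0)|$, where $q$ ranges over the monic real divisors of the characteristic polynomial of $\theta|_{G^s}$.
\end{corollary}
\begin{proof}
Simplicity is equivalent to exactness, see \cite[Corollary 4.14 and Remark 4.15]{BS}. If $\theta$ is exact, use Theorem~\ref{thm:A}, noting that these $q$ are the characteristic polynomials of $\theta$ on the invariant subspaces of $G^s$. Otherwise $\theta$ restricts to an automorphism of $\bigcap_n\theta^n(G)\ne\{0\}$. Its dual is an ergodic toral automorphism, so it has entropy $h_0>0$. By Sinai's theorem \cite{Sin}, it has two-sided factors of every entropy in $[0,h_0]$. These are invariant subalgebras with $F=0$.
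\end{proof}

\begin{example}
For $\theta=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, the space $G^s$ is a line. Hence every factor of $T$ has inverse entropy $0$ or $-\log(2-\sqrt2)$. In the first case, the iterates of a partition of finite entropy generate the factor. In the second case, the factor and the iterates of such a partition generate $L(G)$. For $\theta\oplus\theta$ there are continuum many classes. Those between the top and the bottom are indexed by the real projective line.
\end{example}

\subsection{Subsystems \`a la Ratner}~\\
\noindent Let $\theta$ be exact. Following \cite{HR}, we call an invariant measure $\mu$ on $X\times X$ a \emph{one-sided joining} if its orbits $(x_n,x'_n)$ satisfy
\begin{equation}\label{eq:onesided}
\IE[u_g(x_0)\mid x_n,x'_n]=\CL^n(u_g)(x_n)\quad\text{for all }g\in G,\ n\ge0,
\end{equation}
and likewise with the two coordinates exchanged. For $g\ne0$ and large $n$ we have $\CL^n(u_g)=0$. So $x_0$ and $x_0'$ are each Haar distributed and independent of the tail. The ergodic component of a point is determined by $(x_n,x'_n)$. Hence almost every ergodic component of a one-sided joining is again one.

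\begin{proposition}\label{prop:joining}
Let $\theta$ be exact and neat, and suppose that no proper rational subspace contains $G^s$. Every ergodic one-sided joining $\mu$ satisfies $h^-(\mu)\ge\chi(G^s)$. If equality holds, then the tail of $\mu$ has zero entropy, and there is $\gamma\in GL(G_\Q)$ such that, for all $g,g'\in G$:
\begin{enumerate}[\textnormal{(\alph*)}]
\item $u_g(x_0')\overline{u_{g'}(x_0)}$ is tail measurable if $g'=\gamma g$.
\item $\IE\bigl[u_g(x_0')\overline{u_{g'}(x_0)}\bigm|\CT\bigr]=0$ if $g'\ne\gamma g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N\subset G\oplus G$ be the group of tail measurable characters. Corollary~\ref{cor:tail} gives
\[h^-(\mu)=h(\CT)+2\chi(G^s)-\chi(N^s).\]
Each coordinate is independent of the tail, so $N$ meets both summands trivially. The two projections $N\to G$ are therefore injective, and $\chi(N^s)\le\chi(G^s)$. This proves the inequality.

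In the case of equality, $h(\CT)=0$ and both projections map $N^s$ onto $G^s$. By assumption, they then map $N_\Q$ onto $G_\Q$. As $N$ is pure and invariant, we get
\[N=\{(-\gamma g,g):g\in G\cap\gamma^{-1}G\}\]
for some $\gamma\in GL(G_\Q)$ commuting with $\theta$. This gives (a).

Let $M\subset X\times X$ be the annihilator of $N$. Its dual is $G+\gamma G$, on which $\theta$ is exact. So the groups $M_n=M\cap\ker T^n$ have $|\det\theta|^n$ elements, and their union is dense in $M$. Given $(x_n,x'_n)$, the pair $(x_0,x'_0)$ lies in a known coset of $M_n$. By \eqref{eq:onesided}, its first coordinate is conditionally uniform on $|\det\theta|^n$ points. Hence the pair is conditionally uniform on that coset. A character outside $N$ is non-trivial on $M_n$ for large $n$, and (b) follows.
\end{proof}

\noindent We can now prove the factor theorem. The method of extracting a compact group from a relative product goes back to \cite{Vee} and \cite{Rat}.

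\begin{theorem}\label{thm:B}
Let $\theta$ be exact and $B\subset L(G)$ a subsystem. Let $\Lambda$ be the smallest pure subgroup with $W(B)\subset\Lambda_\R$.
\begin{enumerate}[\textnormal{(\arabic*)}]
\item $\Lambda$ is invariant and $W(B)=\Lambda^s$, so that $B\sim L(\Lambda)$.
\item There are an invariant subgroup $\Lambda_0\subset\Lambda$ of finite index and a finite group $K$ of affine automorphisms of $L(\Lambda_0)$ with $B\cap L(\Lambda_0)=L(\Lambda_0)^K$. This algebra and the forward iterates of a partition of finite entropy generate $B$.
\item If $\Lambda=G$, then $\Lambda_0$ and $K$ can be chosen such that $B=L(\Lambda_0)^K$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: The subgroup.} For $f\in B$, the variable $\IE[f(x_{-n})\mid\CX_0]=\CL^n(f)(x_0)$ is $\CY_0$-measurable. So $\CY_{-\infty}$ and $\CX_0$ are conditionally independent over $\CY_0$, and thus
\[(\CY_{-\infty}\vee\CC_0)\cap\CX_0=\CY_0\vee\CC_0.\]
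Apply Proposition~\ref{prop:rational} to $\CE=\CY_{-\infty}$ and the constant subspace $W(B)$. It shows that $\Lambda$ is invariant and
\begin{equation}\label{eq:contained}
L(\Lambda)\subset L^\infty(\CY_0\vee\CC_0).
\end{equation}
Hence $\Lambda^s\subset W(B)$ by Theorem~\ref{thm:A}, which proves (1). In particular, no proper rational subspace of $\Lambda_\R$ contains $\Lambda^s$. If $\Lambda=\{0\}$, then (2) follows from Theorem~\ref{thm:A}~(2). From now on, let $\Lambda\ne\{0\}$.

\emph{Step 2: The relative product.} Let $(x,x',x'')$ be distributed according to the threefold relative product of $m$ over $B$, so that
\[\IE[f(x)f'(x')f''(x'')]=\int E_B(f)E_B(f')E_B(f'')\,dm.\]
Since $E_B$ commutes with $\theta$, this measure is invariant, and
\[\IE[f(x)\mid T^nx,T^nx',T^nx'']=\CL^n(f)(T^nx).\]
Consequently each of the three coordinates is independent of the tail of the triple. We record the following consequence:
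\begin{equation}\label{eq:unique}
\text{If $u_g(x)$ is tail measurable on a non-null tail event, then $g=0$.}
\end{equation}

Let $\nu$ be the law of the image of $(x,x')$ in $\widehat\Lambda\times\widehat\Lambda$. As $\Lambda$ is pure, $\nu$ is a one-sided joining for $\theta|_\Lambda$. By \eqref{eq:contained}, this image is determined by the digits of $x$ and $x'$ together with their common factor $B$. Lemma~\ref{lem:pinsker}~(b) and the monotonicity in Lemma~\ref{lem:dimension}, applied on $X\times X$, give
\[h^-(\nu)\le h^-(B)=\chi(\Lambda^s).\]

Choose $k$ such that $\theta^k$ is neat. Passing to $T^k$ multiplies both sides of this inequality by $k$. Entropy and folding entropy are the integrals of their values on ergodic components. So Proposition~\ref{prop:joining}, applied to $\theta^k|_\Lambda$, shows that almost every $T^k$-ergodic component of $\nu$ falls under the case of equality. We obtain a random element $\gamma=\gamma(x,x')$ of the countable group $GL(\Lambda_\Q)$. It is measurable because (a) and (b) characterise it, and it is tail measurable because it is $T^k$-invariant. On the event $\{\gamma=\gamma_0\}$, the function $u_g(x')\overline{u_{\gamma_0g}(x)}$ is tail measurable for all $g\in\Lambda\cap\gamma_0^{-1}\Lambda$.

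\emph{Step 3: The linear parts.} By multiplying such functions and using \eqref{eq:unique}, we obtain almost surely
\[\gamma(x,x'')=\gamma(x,x')\gamma(x',x'')\qquad\text{and}\qquad\gamma(x,x')\,\theta=\theta\,\gamma(Tx,Tx').\]
Given $x'$, the points $x$ and $x''$ are independent. Moreover, $\gamma(x,x')$ and $\gamma(x',x'')$ are each independent of $x'$. So they are independent of each other, and the law of $\gamma$ is idempotent under convolution. An idempotent probability measure on a locally compact group is the Haar measure of a compact subgroup, see \cite[Section 1.2]{Hey}. Hence $\gamma$ is uniform on a finite group $\Gamma$, and $\theta$ normalises $\Gamma$. Thus
\[\Lambda_0=\bigcap_{\gamma_0\in\Gamma}\gamma_0\Lambda\]
has finite index in $\Lambda$ and is invariant under $\Gamma$ and $\theta$.

\emph{Step 4: The affine group.} The formula $z(g)=u_g(x')\overline{u_{\gamma g}(x)}$ defines a tail measurable random character of $\Lambda_0$. Let $\alpha(x,x')$ be the affine automorphism $u_g\mapsto z(g)u_{\gamma g}$ of $L(\Lambda_0)$. Then $\alpha(x,x'')=\alpha(x,x')\circ\alpha(x',x'')$. As in Step 3, $\alpha(x,x')$ is Haar distributed on a closed subgroup $K$ of the compact group $\widehat{\Lambda_0}\rtimes\Gamma$. Since it is independent of $x$, we have
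\[E_B(u_g)(x)=\IE[u_g(x')\mid x]=\int_K\alpha(u_g)(x)\,d\alpha\quad\text{for }g\in\Lambda_0.\]
Therefore $B\cap L(\Lambda_0)=L(\Lambda_0)^K$.

We next show that $K$ is finite. On the invariant event $\{\gamma=1\}$, the variable $z$ is Haar distributed on $K_1=K\cap\widehat{\Lambda_0}$, and $z(Tx,Tx')=Tz(x,x')$. So $T$ preserves the Haar measure of $K_1$. It has zero entropy there, since the tails of the ergodic components in Step 2 have zero entropy. A hyperbolic surjective endomorphism of a non-trivial torus has positive entropy. Hence the identity component of $K_1$ is trivial, and $K$ is finite.

The algebra $L(\Lambda_0)$ is generated by $L(\Lambda_0)^K$ and a finite partition that separates the points of each $K$-orbit. So the invariant subalgebra $L(\Lambda_0)^K\subset B$ has the subspace $\Lambda_0^s=W(B)$. Theorem~\ref{thm:A}~(2) completes the proof of (2).

\emph{Step 5: The case $\Lambda=G$.} For $g,g'\in G$, Proposition~\ref{prop:joining}~(b) gives
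\[|\langle E_B(u_g),u_{g'}\rangle|=\bigl|\IE\bigl[u_g(x')\overline{u_{g'}(x)}\bigr]\bigr|\le\IP(\gamma g=g').\]
Let $g\in G\setminus\Lambda_0$, so that the orbit $\Gamma g$ is not contained in $G$. Then $E_B$ preserves the span of $\{u_{g'}:g'\in\Gamma g\cap G\}$. For the $\ell^1$-norm on this span, it has operator norm at most $|\Gamma g\cap G|/|\Gamma g|<1$. Being idempotent, it vanishes there. Thus $B\subset L(\Lambda_0)$, and (3) follows from (2).
\end{proof}

\noindent We finish with the irreducible case. It uses a theorem of Kowalski \cite{Kow}: an aperiodic endomorphism of a non-atomic Lebesgue space which is at most $k$-to-one and satisfies $F=h<\infty$ has a one-sided generator with at most $k+1$ sets.

\begin{theorem}\label{thm:irr}
Suppose that $|\det\theta|\ge2$ and that the characteristic polynomial of $\theta$ is irreducible over $\Q$ and has a root of modulus less than one. Then every subsystem $B\subset L(G)$ satisfies exactly one of the following:
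\begin{enumerate}[\textnormal{(\arabic*)}]
\item $B=L(\Lambda_0)^K$ for an invariant subgroup $\Lambda_0\subset G$ of finite index and a finite group $K$ of affine automorphisms.
\item $B$ is generated by the forward iterates of a partition into at most $|\det\theta|+1$ sets.
\end{enumerate}
Furthermore, every invariant subalgebra whose entropy is smaller than that of $T$ is generated by the forward iterates of a partition of finite entropy.
\end{theorem}
\begin{proof}
Every non-zero invariant subgroup has finite index, and $\theta$ is not surjective on it. So $\theta$ is exact, and the group $\Lambda$ in Theorem~\ref{thm:B} is $G$ or $\{0\}$. The first case gives (1). In the second case $h^-(B)=0$. For $f\in B$ we have $\IE[f(x_0)\mid\CY_1]=\IE[f(x_0)\mid\CX_1]$, so the factor is at most $|\det\theta|$-to-one. Unless it is trivial, it is mixing and non-atomic, and Kowalski's theorem gives (2). The two alternatives exclude each other, because their inverse entropies are $\chi(G^s)>0$ and $0$.

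Now let $B$ be any invariant subalgebra with $W(B)\ne\{0\}$. Proposition~\ref{prop:rational} applies with $\CE=\CY_{-\infty}$ and $\Lambda=G$. It shows that $x_0$ is $\CY_{-\infty}\vee\CC_1$-measurable. So $h(c_0\mid\CY_{-\infty})=0$, and $B$ has the same entropy as $T$. The last assertion follows from Theorem~\ref{thm:A}~(2).
\end{proof}

\begin{thebibliography}{KKS}
\bibitem[BS]{BS} N.~Brownlowe and N.~Stammeier, \emph{The boundary quotient for algebraic dynamical systems}, arXiv:1504.05734.
\bibitem[BL]{BL} C.~Bruce and X.~Li, \emph{Algebraic actions II. Groupoid rigidity}, preprint (2023).
\bibitem[CV]{CV} J.~Cuntz and A.~Vershik, \emph{$C^*$-algebras associated with endomorphisms and polymorphisms of compact abelian groups}, Comm. Math. Phys. \textbf{321} (2013), 157--179.
\bibitem[EL]{EL} M.~Einsiedler and E.~Lindenstrauss, \emph{Rigidity properties for commuting automorphisms on tori and solenoids}, arXiv:2101.11120.
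\bibitem[Exe]{Exe} R.~Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750.
\bibitem[FH]{FH} D.-J.~Feng and H.~Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.
\bibitem[Hey]{Hey} H.~Heyer, \emph{Probability measures on locally compact groups}, Springer, 1977.
\bibitem[Hoc]{Hoc} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.
\bibitem[HR]{HR} C.~Hoffman and D.~Rudolph, \emph{Uniform endomorphisms which are isomorphic to a Bernoulli shift}, Ann. of Math. \textbf{156} (2002), 79--101.
\bibitem[JR]{JR} T.~Jordan and A.~Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. Lond. Math. Soc. \textbf{122} (2021), 191--206.
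\bibitem[KKS]{KKS} A.~Katok, S.~Katok and K.~Schmidt, \emph{Rigidity of measurable structure for $\Z^d$-actions by automorphisms of a torus}, Comment. Math. Helv. \textbf{77} (2002), 718--745.
\bibitem[Kat]{Kat} Y.~Katznelson, \emph{Ergodic automorphisms of $T^n$ are Bernoulli shifts}, Israel J. Math. \textbf{10} (1971), 186--195.
\bibitem[Kow]{Kow} Z.~S.~Kowalski, \emph{Minimal generators for aperiodic endomorphisms}, Comment. Math. Univ. Carolin. \textbf{36} (1995), 721--725.
\bibitem[LY]{LY} F.~Ledrappier and L.-S.~Young, \emph{The metric entropy of diffeomorphisms II}, Ann. of Math. \textbf{122} (1985), 540--574.
\bibitem[Leu]{Leu} C.~Leuridan, \emph{Linear toral endomorphisms, exactness, Bernoulliness and generators}, arXiv:2610.01642.
\bibitem[Mih]{Mih} E.~Mihailescu, \emph{Isomorphism classes for certain expanding maps and their group extensions}, arXiv:1102.2236.
\bibitem[MM]{MM} E.~Mihailescu and R.~B.~Munteanu, \emph{Local inverse measure-theoretic entropy for endomorphisms}, arXiv:2503.06799.
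\bibitem[Rap]{Rap} A.~Rapaport, \emph{Proof of the exact overlaps conjecture for systems with algebraic contractions}, arXiv:2001.01332.
\bibitem[Rat]{Rat} M.~Ratner, \emph{Factors of horocycle flows}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 465--489.
\bibitem[Rok]{Rok} V.~A.~Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.
\bibitem[Rue]{Rue} D.~Ruelle, \emph{Positivity of entropy production in nonequilibrium statistical mechanics}, J. Stat. Phys. \textbf{85} (1996), 1--23.
\bibitem[Sin]{Sin} Ya.~G.~Sinai, \emph{On a weak isomorphism of transformations with invariant measure}, Mat. Sb. \textbf{63} (1964), 23--42.
\bibitem[Var]{Var} P.~P.~Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.
\bibitem[Vee]{Vee} W.~A.~Veech, \emph{A criterion for a process to be prime}, Monatsh. Math. \textbf{94} (1982), 335--341.
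\end{thebibliography}

\end{document}
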